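\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\claim}[2]{\par\bigskip\noindent\textbf{Claim #1.} \textit{#2}\par\medskip\noindent\ignorespaces}

\title{Odd $5$-colorings of planar graphs of girth five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper vertex coloring is odd if every non-isolated vertex sees some color an odd number of times in its neighborhood. Petru\v{s}evski and \v{S}krekovski conjectured that every planar graph has an odd $5$-coloring. We prove the conjecture for planar graphs of girth at least $5$, for which five colors are best possible. It was previously known for girth at least $7$. More generally, we show that every planar graph has a proper $5$-coloring in which the parity requirement is met at all non-isolated vertices that lie on no cycle of length $3$ or $4$.
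\end{abstract}

\section{Introduction}

Graphs are finite and simple, and undefined terms are as in~\cite{BonMur08}. A vertex coloring satisfies the \textit{odd condition} at a vertex $v$ if some color occurs an odd number of times in the open neighborhood $N(v)$. This is automatic when $v$ has odd degree. A proper coloring is \textit{odd} if it satisfies the odd condition at every non-isolated vertex, and the least number of colors in such a coloring of $G$ is the \textit{odd chromatic number} $\chi_o(G)$. These notions are due to Petru\v{s}evski and \v{S}krekovski~\cite{PetSkr22}, who showed that nine colors suffice for planar graphs and proposed the following analogue of the Four Color Theorem.

\begin{conjecture}[\cite{PetSkr22}]
\label{conj:1}
Every planar graph $G$ has $\chi_o(G)\leq 5$.
\end{conjecture}

They also proved that $\chi_o(G)=5$ whenever $G$ is a non-trivial connected graph all of whose blocks are $5$-cycles. The general upper bound was lowered to $8$ by Petr and Portier~\cite{PetPor23} and by Fabrici et al.~\cite{FabLuzRinSot23}, and recently to $7$ by Jim\'enez et al.~\cite{JimLinSam26}. The conjectured bound is known for outerplanar graphs~\cite{CarPetSkr22} and for two extensions of that class~\cite{LiuQiZha22}.

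\medskip

Much of the work on Conjecture~\ref{conj:1} concerns graphs without short cycles. Cranston~\cite{Cra22} proved that $\chi_o(G)\leq5$ if the maximum average degree of $G$ is less than $\frac{20}{7}$, which settles the conjecture for girth at least $7$. Balaji et al.~\cite{BalKhaLiuQin25} extended this, for list colorings and on the torus and the Klein bottle, to graphs without cycles of length $3$, $4$ or $6$ in which no two $5$-cycles share an edge. For planar graphs of girth at least $5$, Cho et al.~\cite{ChoChoKwoPar23} obtained the bound $6$; see also~\cite{WanYan22}.

The nature of the problem changes at girth $6$. An odd coloring of the complete subdivision of a graph $H$ restricts to a proper coloring of $H$. Hence Conjecture~\ref{conj:1} for girth $6$ already contains the Five Color Theorem. Moreover, the complete subdivision of $K_6$ has girth $6$ and maximum average degree $\frac{20}{7}$, and it needs six colors. Thus sparsity alone cannot give the result. We prove the following.

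\begin{theorem}
\label{thm:girth}
Every planar graph $G$ of girth at least $5$ has $\chi_o(G)\leq 5$.
\end{theorem}

The extremal graphs mentioned above have girth $5$, so the bound is attained infinitely often. Theorem~\ref{thm:girth} is a special case of a result on arbitrary planar graphs.

\begin{theorem}
\label{thm:main}
Let $G$ be a planar graph, and let $S$ be a set of non-isolated vertices of $G$. Suppose that no vertex of $S$ lies on a triangle and that no two vertices of $S$ have two common neighbors. Then $G$ has a proper $5$-coloring that satisfies the odd condition at every vertex of $S$.
\end{theorem}

In particular, Conjecture~\ref{conj:1} holds whenever the non-isolated vertices of even degree meet these two requirements. Also, every planar graph has a proper $5$-coloring that can violate the odd condition, isolated vertices aside, only at vertices of even degree lying on a $3$-cycle or a $4$-cycle. We do not settle the full conjecture, and we do not improve the bound $7$ for general planar graphs.

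\medskip

The proof does not use the Four Color Theorem. The idea of releasing some vertices from the odd condition appears in the work on sparse graphs cited above; our formulation is closest to the relaxed vertices of~\cite{BalKhaLiuQin25}. Replacing a vertex of degree $2$ by an edge and identifying vertices were both used in~\cite{PetSkr22}, and working inside an innermost short cycle is familiar from proofs of Gr\"otzsch's theorem. The difficulty is that identifications destroy the girth. We therefore replace the girth by a weaker condition on consecutive neighbors, for which the obstructions to an identification can be listed.

Section~2 contains the proof of Theorem~\ref{thm:main}, and Section~3 discusses the cases that remain.

\section{Proof of Theorem~\ref{thm:main}}

A \textit{marked graph} is a graph embedded in the sphere in which some vertices, each of positive even degree, are declared \textit{marked}. The other vertices are \textit{free}. We write $d(y)$ for the degree of $y$ and $s(y)$ for the number of its marked neighbors. A \textit{corner} is a path $xvx'$ such that $v$ is marked and the edges $vx,vx'$ are consecutive in the cyclic order around $v$. Its \textit{center} is $v$ and its \textit{ends} are $x,x'$. A marked graph is \textit{admissible} if

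\begin{itemize}
\item[(A1)] the ends of each corner are non-adjacent, and
\item[(A2)] no two corners with different centers have the same pair of ends.
\end{itemize}

A \textit{nice coloring} is a proper $5$-coloring that satisfies the odd condition at all marked vertices. We shall prove that \textit{every admissible marked graph has a nice coloring}. Theorem~\ref{thm:main} follows by marking the vertices of $S$ that have even degree.

\medskip

We begin with three observations about an admissible marked graph $G$. A \textit{disc} is the closure of one of the two sides of a cycle, and it is \textit{empty} if its interior contains no vertex.

\begin{itemize}
\item[(O1)] A triangle that bounds an empty disc has no marked vertex, and a $4$-cycle that bounds an empty disc does not have two opposite marked vertices. Indeed, such a disc is a face or the union of two triangular faces, and (A1) and (A2) apply.

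\item[(O2)] For $U\subseteq V(G)$, let $G-U$ denote the marked graph obtained by deleting $U$ and \textit{making all neighbors of $U$ free}. The vertices that remain marked keep their neighborhoods and their corners, so $G-U$ is admissible. If $xwx'$ is a corner of $G$ with $w\in U$ and $x,x'\notin U$, then we may add the edge $xx'$ to $G-U$, drawing it along $xwx'$. By (A1) and (A2), the result is simple and admissible.

\item[(O3)] If all neighbors of $v$ except $y$ are colored, then at most one choice of color for $y$ violates the odd condition at $v$.
\end{itemize}

We extend a nice coloring of $G-U$ by coloring the vertices of $U$ one at a time. A color is \textit{blocked} at $y$ if it is used on a neighbor of $y$, or if it violates the odd condition at a marked vertex of $G$ whose last uncolored neighbor is $y$. Avoiding blocked colors keeps the coloring proper and secures the odd condition at all marked neighbors of $U$. By (O3), at most $d(y)+s(y)$ colors are blocked at $y$, and at most $d(y)+s(y)-1$ if two neighbors of $y$ have the same color.

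From now on, $G$ is an admissible marked graph of least order that has no nice coloring. It is connected.

\claim{1}{Every marked vertex has degree at least $4$, and every free vertex $y$ satisfies $d(y)+s(y)\geq5$.}
If $y$ is free and $d(y)+s(y)\leq4$, then a nice coloring of $G-y$ extends to $G$. Suppose $w$ is marked and $N(w)=\{x,x'\}$. Take a nice coloring of $G-w+xx'$. The odd condition holds at $w$ because $x$ and $x'$ have different colors, and at most four colors are blocked at $w$. So the coloring extends, a contradiction.\qed

\bigskip

Thus $G$ has minimum degree at least $3$, and every face of degree at most $5$ is bounded by a cycle. As usual, a \textit{$k$-face} has degree $k$ and a \textit{$k^+$-face} has degree at least $k$; similarly for vertices.

An \textit{obstacle} between two vertices $a,b$ of a marked graph is a path joining them that has one of the following forms, possibly after exchanging $a$ and $b$:

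\begin{itemize}
\item[(P1)] $ab$;
\item[(P2)] $apb$, where $p$ is marked;
\item[(P3)] $aptb$, where $apt$ is a corner;
\item[(P4)] $aptp'b$, where $apt$ and $tp'b$ are corners.
\end{itemize}

Note that only $t$ can be a free internal vertex of an obstacle, and that $t$ is an end of a corner whose other end is $a$ or $b$.

\claim{2}{Let $H$ be an admissible marked graph of smaller order than $G$, and let $X$ be a set of free vertices on a common face of $H$. If there is no obstacle between any two vertices of $X$, then $H$ has a nice coloring that is constant on $X$.}
Identify the vertices of $X$ across the face into one free vertex, and delete duplicate edges. As (P1) does not occur, no loop arises. As (P2) does not occur, no marked vertex has two neighbors in $X$. So no deleted edge is incident with a marked vertex, and the corners of the new graph correspond to those of $H$.

A violation of (A1) in the new graph comes from a corner $apt$ of $H$ with $a\in X$ and $t$ adjacent to another vertex $b\in X$. This is (P3). A violation of (A2) comes from corners $apt$ and $bp't$ with distinct $a,b\in X$ and $p\neq p'$. This is (P4). Hence the new graph is admissible. It has a nice coloring, which lifts to $H$.\qed

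\bigskip

A cycle of $G$ is \textit{short} if it has length at most $5$, or if it has length $6$ and contains a corner. A disc is \textit{short} if its boundary is short. If $P$ is an obstacle and $y\notin V(P)$ is adjacent to both ends of $P$, then $P$ and $y$ form a short cycle, denoted by $P+y$.

Among all short discs with at least two vertices in the interior, choose an inclusion-wise minimal one, $D$, and let $C$ be its boundary. If there is no such disc, let $D$ be the whole sphere and let $C$ be empty. A vertex is \textit{inner} if it lies in the interior of $D$, and \textit{deep} if it is inner and has no neighbor on $C$.

We shall repeatedly use (O1) together with the following remark: if a disc has only one interior vertex $m$, then every cycle through $m$ in that disc bounds an empty disc.

\claim{3}{A short disc properly contained in $D$ has at most one interior vertex, and such a vertex is free. The cycle $C$ has no chord in $D$.}
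The bound on the number of interior vertices follows from the choice of $D$. If the only interior vertex $m$ is marked, then it has at least four neighbors on a cycle of length at most $6$. Two of them are consecutive, contrary to (O1).

A chord would split $D$ into two short discs whose boundary lengths add up to at most $8$. Each of them has exactly one interior vertex. Let $m$ be the interior vertex of one with boundary length at most $4$. Since $d(m)\geq3$, every neighbor of $m$ lies on a triangle through $m$ in that disc, and so it is free. Thus $d(m)+s(m)\leq4$, contrary to Claim~1.\qed

\claim{4}{Let $a,b$ be inner vertices.
\begin{itemize}
\item[\textup{(i)}] Every corner with end $a$, and every obstacle between $a$ and $b$, lies in $D$.
\item[\textup{(ii)}] Suppose the $4$-cycle $aybx$ bounds either a face or the union of two $3$-faces $axy$ and $bxy$. Let $P$ be an obstacle between $a$ and $b$ that avoids $x$ and $y$. Then $x$ is the only interior vertex of a disc bounded by $P+y$, or $y$ is the only interior vertex of a disc bounded by $P+x$. This interior vertex is free.
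\end{itemize}}
Every face incident with an inner vertex lies in $D$ together with its boundary. Each corner with end $a$ is part of the boundary of such a face. An obstacle consists of corners and edges that start at its ends, so (i) follows.

For (ii), the $4$-cycle and $P$ divide the sphere into three regions. One is bounded by $aybx$ and lies in $D$. The other two are bounded by $P+x$ and $P+y$. The complement of $D$ is connected or empty, so by (i) it is contained in one of these two regions, say the one bounded by $P+y$. The other side of $P+y$ gives a short disc in $D$ that has $x$ in its interior. This disc differs from $D$, since $a$ is on its boundary. Now apply Claim~3.\qed

\claim{5}{Let $vybx$ be a $4$-face, where $v$ is marked and $v,b$ are inner. Then every obstacle between $v$ and $b$ contains $x$ or $y$.}
By (O1), $b$ is free. Suppose an obstacle $P$ avoids $x$ and $y$. By Claim~4 and symmetry, we may assume that $x$ is free and is the only interior vertex of a disc bounded by $P+y$. By (A1), $x$ is not adjacent to $y$. So all neighbors of $x$ lie on $P$, and at least one is an internal vertex of $P$.

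By (O1), $x$ is not adjacent to the vertex next to $v$ on $P$, and it is adjacent to the vertex next to $b$ only if that vertex is free. Hence $P$ has length $3$ or $4$. If the length is $3$, then $d(x)=3$ and $s(x)=1$, contrary to Claim~1. So $P=vptp'b$ and $N(x)=\{v,t,b\}$. Claim~1 now forces $t$ to be marked, and the $4$-cycle $xvpt$ contradicts (O1).\qed

\bigskip

We turn to the reducible configurations that involve identifications.

\claim{6}{A deep free $5$-vertex $y$ with $s(y)=0$ is incident with at most three $3$-faces.}
Otherwise, label the neighbors of $y$ cyclically as $z_1,\ldots,z_5$ so that $yz_iz_{i+1}$ is a face for $i=1,2,3,4$. All $z_i$ are free and inner. Fix $i\in\{2,3,4\}$. A nice coloring of $G-y$ in which $z_{i-1}$ and $z_{i+1}$ have the same color would extend to $G$. So, by Claim~2, there is an obstacle $P$ between these two vertices that avoids $y$. It avoids $z_i$ as well, since by (A1) no corner joins $z_i$ to $z_{i-1}$ or $z_{i+1}$.

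Apply Claim~4(ii) to the $4$-cycle $z_{i-1}yz_{i+1}z_i$. If $y$ were the only interior vertex of a disc bounded by $P+z_i$, then its two remaining neighbors would be free internal vertices of $P$, which is impossible. So $z_i$ is the only interior vertex of a disc bounded by $P+y$.

The neighbors $y,z_{i-1},z_{i+1}$ of $z_i$ are free. By Claim~1, the internal vertices of $P$ therefore include either two neighbors of $z_i$ or a marked neighbor of $z_i$. By (O1), $z_i$ is not adjacent to a marked vertex that is next to an end of $P$. This leaves only one possibility:
$$P=z_{i-1}\,p\,t\,p'\,z_{i+1},\qquad p,t,p' \text{ are marked},\qquad N(z_i)=\{y,z_{i-1},z_{i+1},t\}.$$
Hence each of $z_2,z_3,z_4$ has degree $4$ and exactly one marked neighbor. The obstacle for $i=3$ shows that these three marked neighbors are distinct.

Take a nice coloring of $G-\{y,z_2,z_3,z_4\}$. For $i=2,3,4$, the vertex $z_i$ is the only uncolored neighbor of its marked neighbor. So at least two colors are unblocked at each of $z_2,z_4$, and at least three at each of $y,z_3$. It remains to color the graph $K_4-z_2z_4$ properly from these lists, which is standard~\cite{ErdRubTay80}. Namely, reduce the list of $y$ to exactly three colors. If the lists of $z_2$ and $z_4$ intersect, give both vertices the same color. Otherwise, one of them can receive a color outside the list of $y$, and we color the other one arbitrarily. In both cases we can finish by coloring $z_3$ and then $y$, a contradiction.\qed

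\bigskip

A vertex $y$ is \textit{needy} if it is deep and free, $s(y)\geq1$ and $d(y)+s(y)=5$. Thus $(d(y),s(y))$ is $(3,2)$ or $(4,1)$.

\claim{7}{If $yvwz$ is a $4$-face with $y$ needy and $v$ marked, then $w$ is marked.}
Suppose $w$ is free. By (A1), no obstacle between $v$ and $z$ contains $w$. By Claim~5, there is then no obstacle between $v$ and $z$ in $G-y$. These two vertices are free in $G-y$ and lie on a common face. So $G-y$ has a nice coloring that gives them the same color. At most four colors are blocked at $y$, and the coloring extends to $G$, a contradiction.\qed

\bigskip

In the situation of Claim~7 we say that $w$ is a \textit{donor} for $y$ in the face $yvwz$. Note that $z$ is free by (O1). So the two neighbors of a donor along the face are one marked vertex and one free vertex.

\claim{8}{Let $w$ be an inner $4$-vertex that is a donor in some face. Then $s(w)=3$, and $w$ is a donor in only one face.}
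Let $w$ be a donor for $y$ in the face $yvwz$, and let $z,v,p,q$ be the neighbors of $w$ in cyclic order. By (A1), $y$ is not adjacent to $w$.

Suppose first that at most one of $p,q$ is marked. Let $H=G-\{y,w\}+pq$, as in (O2). The vertices $v,z$ are free in $H$ and lie on a common face. Every edge of an obstacle is incident with an end of the obstacle or with a marked vertex. So an obstacle between $v$ and $z$ in $H$ does not use $pq$, and it is an obstacle in $G$ that avoids $y$ and $w$. By Claim~5, there is none. Hence $H$ has a nice coloring in which $v$ and $z$ have the same color.

Since $p$ and $q$ have different colors, the odd condition holds at $w$. Its neighbors carry at most three colors, and $v$ still has the uncolored neighbor $y$. So at most four colors are blocked at $w$. After $w$ is colored, at most four colors are blocked at $y$. The coloring thus extends to $G$, a contradiction. We conclude that $v,p,q$ are all marked.

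\smallskip

Now suppose that $w$ is a donor in a second face. As $z$ is the only free neighbor of $w$, this face has the form $y'qwz$, with $y'$ needy. Here $y'\neq y$ because $d(z)\geq3$, and $y'$ is not adjacent to $w$ by (A1). Let $H=G-\{y,y',w\}+vp$. The vertices of $X=\{v,z,q\}$ are inner in $G$. In $H$ they are free and lie on a common face. We show that $H$ has no obstacle $P$ between two of them.

Assume first that $P$ uses the edge $vp$. Both $v$ and $p$ are free in $H$, so $P$ has the form (P3) and equals $qrpv$ or $zrpv$, where $r$ is marked in $H$. In the first case the corners $qrp$ and $qwp$ contradict (A2). In the second case the $4$-cycle $wzrp$ lies in $D$ by Claim~4(i), and it separates $v$ from $q$. One of its sides gives a short disc properly contained in $D$ with a marked interior vertex, contrary to Claim~3.

So $P$ is an obstacle in $G$ that avoids $y,y',w$. By Claim~5, no such obstacle joins $z$ to $v$ or $q$. Hence $P$ joins $v$ and $q$. If $z$ or $p$ lies on $P$, then, being free in $H$, it is joined to $v$ or $q$ by a corner of $P$. For $z$, this corner is an obstacle of the kind just excluded. For $p$, it contradicts (A2). Therefore the short cycle $P+w$ avoids $z$ and $p$, and separates them. This cycle lies in $D$ and passes through an inner vertex, so one of its two discs is properly contained in $D$. But one disc has the marked vertex $p$ in its interior, and the other has both $z$ and $y$ in its interior. This contradicts Claim~3.

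By Claim~2, $H$ has a nice coloring that is constant on $X$. The color of $p$ occurs exactly once in $N(w)$, because $vp$ is an edge of $H$. At most three colors are blocked at $w$, since $v$ and $q$ still have uncolored neighbors. Color $w$, then $y$, then $y'$. Each of $y,y'$ has two neighbors in $X$, so at most four colors are blocked there. We obtain a nice coloring of $G$, a contradiction.\qed

\bigskip

We complete the proof by discharging within $D$. Give charge $d(u)-6$ to each inner vertex $u$, and charge $2d(f)-6$ to each face $f$ in $D$. If $C$ is empty, the total charge is $-12$ by Euler's formula. Otherwise, let $\ell$ be the length of $C$, and let $k$ be the number of edges between $C$ and the inner vertices. Apply Euler's formula to the part of $G$ drawn in $D$, which is connected. Since $C$ has no chord in $D$, the vertices of $C$ contribute $k-4\ell$, while the face outside $C$ contributes $2\ell-6$. So the total charge equals
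\begin{equation}
\label{eq:total}
-12-(k-4\ell)-(2\ell-6)=2\ell-6-k\,.
\end{equation}

An \textit{angle} of a face $f$ is an occurrence of a vertex $u$ on the boundary walk of $f$. Its \textit{weight} is defined as follows.

\begin{itemize}
\item If $f$ is a $3$-face, the weight is $0$.
\item If $f$ is a $4$-face, the weight is $\frac12$, with one exception: when $w$ is a donor for $y$ in $f$, the angle at $y$ has weight $1$ and the angle at $w$ has weight $0$.
\item If $f$ is a $5$-face, the weight is $1$ when $u$ is free and has a marked neighbor along $f$. It is $\frac34$ when $u$ and both its neighbors along $f$ are marked. Otherwise it is $\frac12$.
\item If $f$ is a $6^+$-face, the weight is $1$.
\end{itemize}

The weights in any face $f$ add up to at most $2d(f)-6$. This needs checking only for a $5$-face, where at most three angles have weight $1$. If there are three, then none has weight $\frac34$. If there are one or two, then at most two have weight $\frac34$. If there are none, then the sum is at most $\frac{15}{4}$. In each case the sum is at most $4$.

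The discharging rules are:

\begin{itemize}
\item[(R1)] Each face in $D$ sends the weight of each of its angles at an inner vertex to that vertex.
\item[(R2)] Each inner vertex receives charge $1$ from outside for each of its neighbors on $C$.
\item[(R3)] An inner vertex sends charge $1$ to each face of degree at most $5$ on which it is the only inner vertex.
\end{itemize}

Rule (R2) adds $k$ to the total charge. By~\eqref{eq:total}, the final total is therefore $2\ell-6$ if $C$ is non-empty. It is $-12$ if $C$ is empty.

\claim{9}{After \textup{(R1)}, every inner vertex has charge at least $-1$, and the charge is non-negative if the vertex is marked or deep. Rules \textup{(R2)} and \textup{(R3)} together raise the charge of each inner vertex that is not deep by at least $1$, and do not affect deep vertices. In particular, every inner vertex ends with non-negative charge.}
Vertices of degree at least $6$ clearly have non-negative charge after (R1). Recall from (O1) that a face with a marked vertex is a $4^+$-face, and that an angle between two marked neighbors belongs to a $5^+$-face.

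Let $w$ be a marked $4$-vertex. If $w$ is not a donor, it receives at least $4\cdot\frac12=2$. Otherwise, by Claim~8, it has two angles between marked neighbors, each of weight at least $\frac34$, and one further angle of weight at least $\frac12$. Again it receives at least $2$.

Let $y$ be a free vertex of degree at most $5$. Each angle at $y$ that borders on an edge to a marked neighbor has weight at least $\frac12$, and each angle between two marked neighbors has weight $1$. Suppose that $d(y)+s(y)\geq6$. If $d(y)=5$, then $y$ receives at least $1$. If $d(y)=4$, then it receives at least $4\cdot\frac12$ or at least $1+2\cdot\frac12$, according as two of its marked neighbors are opposite or consecutive. If $d(y)=3$, then it receives $3$. So its charge becomes non-negative.

Suppose that $d(y)+s(y)=5$. For $d(y)=5,4,3$ the same estimates show that $y$ receives at least $0,1,2$, respectively, so its charge is at least $-1$. Now let $y$ be deep. If $d(y)=5$, then it receives at least $2\cdot\frac12$ by Claim~6. Otherwise $y$ is needy. By Claim~7, every angle at $y$ that borders on an edge to a marked neighbor has weight $1$. There are two such angles if $d(y)=4$, and three if $d(y)=3$. So the charge of $y$ becomes non-negative.

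Finally, let an inner vertex $u$ have $j$ neighbors on $C$. It receives $j$ by (R2). If $j\leq1$, it sends nothing by (R3). If $j\geq2$, the edges from $u$ to $C$ divide $D$ into $j$ sectors, and each face to which $u$ sends charge is one of them. Some sector contains another inner vertex, so $u$ sends at most $j-1$.\qed

\bigskip

For a face $f$ in $D$, let $e(f)$ be the number of its edges on $C$, and let $c(f)$ be the number of its angles at vertices of $C$. Since $G$ is connected and $C$ has no chord in $D$, every such face is incident with an inner vertex. Consequently, $c(f)\geq e(f)+1$ whenever $e(f)\geq1$.

\claim{10}{Every face $f$ in $D$ ends with charge at least $e(f)$.}
If $e(f)=0$, this follows from the bound on the sum of the weights. So let $e(f)\geq1$. A $3$-face has $e(f)=1$ and receives $1$ by (R3). A $4$-face has no deep vertex, so all its angles have weight $\frac12$. If $e(f)=1$, it keeps $1$. If $e(f)=2$, it keeps $\frac32$ and receives $1$ by (R3). Since all weights are at most $1$, a $5^+$-face keeps after (R1) at least
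\begin{equation}
\label{eq:face}
2d(f)-6-\bigl(d(f)-c(f)\bigr)=d(f)-6+c(f)\geq e(f)+d(f)-5\,,
\end{equation}
which is at least $e(f)$.\qed

\claim{11}{If $\ell=6$, then some inner vertex ends with positive charge, or some face $f$ in $D$ ends with charge greater than $e(f)$.}
The cycle $C$ contains a corner $zpz'$. The edges $pz,pz'$ are consecutive around $p$, so either all or none of the other edges at $p$ lie in $D$.

Suppose all of them do. There are at least two such edges, and they lead to inner vertices. So some face $f$ has an angle at $p$ between two inner neighbors of $p$. If one of these is marked, then it ends with charge at least $1$ by Claim~9. Otherwise $p$ is not a donor in $f$, and $f$ is a $4^+$-face, so this angle has positive weight. The face keeps that weight, which suffices if $e(f)=0$. If $e(f)\geq1$, then $d(f)\geq5$ and $c(f)\geq e(f)+2$. Hence $f$ keeps at least $d(f)-6+c(f)\geq e(f)+1$.

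Suppose none of them do. Then a face $f$ in $D$ contains the path $zpz'$, so $e(f)\geq2$ and $d(f)\geq4$. If $d(f)=4$, then $f$ ends with $\frac52>e(f)$. By~\eqref{eq:face} and (R3), we are also done if $d(f)\geq6$, or if $d(f)=5$ and $f$ has only one inner vertex.

It remains to consider $f=zpz'y'y$, with $y$ and $y'$ inner. Here $e(f)=2$, and $f$ keeps more than $2$ unless its angles at $y$ and $y'$ both have weight $1$. In that case $y,y'$ are free and $z$ is marked. If $d(y)\geq4$, then $y$ receives at least $1+\frac12$ from its two angles at the edge $yz$. If $d(y)=3$, then its third neighbor is marked by Claim~1, and $y$ receives at least $1+1+\frac12$. Either way, $y$ has charge at least $-\frac12$ after (R1). As $y$ is not deep, it ends with positive charge by Claim~9.\qed

\bigskip

If $C$ is empty, Claims~9 and~10 contradict the total charge $-12$. Otherwise, the numbers $e(f)$ add up to $\ell$, so Claims~9--11 give $2\ell-6\geq\ell$, with strict inequality if $\ell=6$. This is impossible for $\ell\leq6$, and the theorem is proved.\qed

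\section{Further work}

By Theorem~\ref{thm:main}, a counterexample to Conjecture~\ref{conj:1} must contain a triangle through a vertex of even degree, or a $4$-cycle with two opposite vertices of even degree. The following case is the natural next step.

\begin{problem}
Is every triangle-free planar graph odd $5$-colorable?
\end{problem}

Our induction does not cover it. Replacing a $2$-vertex on a $4$-face by an edge can create a triangle through a marked vertex, and this violates (A1).

Petru\v{s}evski and \v{S}krekovski~\cite{PetSkr22} also conjectured that four colors suffice for planar graphs of girth at least $6$, which would imply the Four Color Theorem. Anderson et al.~\cite{And24} proved this for girth at least $10$. For girth $6$, Theorem~\ref{thm:girth} comes within one color of that conjecture.

Finally, the identification of vertices is not available for list colorings, and so we leave the following question open.

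\begin{problem}
Is every planar graph of girth at least $5$ odd $5$-choosable?
\end{problem}

\end{document}
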